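\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bV}{\overline V}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Prim}{Pr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}

\title[Weight-monodromy for $p$-adically uniformized varieties]
{A short proof of the weight-monodromy conjecture
for $p$-adically uniformized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

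\begin{document}

\begin{abstract}
We give a short proof of Ito's theorem that cocompact quotients of
Drinfeld's upper half space satisfy the weight-monodromy conjecture.
Earlier proofs use either the Hodge standard conjecture for the strata of
the special fibre, or the cohomology of Drinfeld's space together with the
representation theory of $\PGL_n(K)$. We use neither. They are replaced by
a regrouping of a finite cochain complex and the fact that a symmetric
matrix with eigenvalues $q$ and $-1$ cannot shorten a vector.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field of any characteristic, with ring
of integers $\cO$, uniformizer $\pi$ and residue field $\Fq$. Let
$\ell\nmid q$ be a prime, let $d\ge1$, and put $n=d+1$. Drinfeld's space
$\Omega$ is the complement of the $K$-rational hyperplanes in
$\mathbb P^{d,\an}_K$. For a discrete, cocompact, torsion-free subgroup
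$\Gamma\subset\PGL_n(K)$, the quotient $\Gamma\backslash\Omega$ is a smooth
projective variety $X_\Gamma$.

We write $H^w(X)=H^w_{\text{\'et}}(X_{\overline K},\Ql)$. We denote by
$\Gr_j$ the graded pieces of the weight filtration, and by $N$ the
monodromy operator. It lowers weights by $2$, and we suppress its Tate
twist.

\begin{theorem}[{Ito \cite[Theorem 1.2]{Ito}}]\label{main}
For every such $\Gamma$ and all $w,r\ge0$, the map
\[
 N^r\colon \Gr_{w+r}H^w(X_\Gamma)\longrightarrow\Gr_{w-r}H^w(X_\Gamma)
\]
is an isomorphism. Equivalently, the monodromy filtration on
$H^w(X_\Gamma)$ is the weight filtration shifted by $w$.
\end{theorem}

\subsection*{Earlier proofs}
There are two known routes.

Ito proves the Hodge standard conjecture for the strata of the special
fibre, and then applies the Steenbrink--M.~Saito argument to the whole
weight spectral sequence. The first step is now also a special case of the
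Hodge theory of matroids \cite{AHK}.

The second route starts from the computation of the graded pieces of
$H^*(X_\Gamma)$ by Schneider and Stuhler \cite{SS}. It was taken by
de~Shalit \cite{dS2} for the $p$-adic analogue of the theorem, and by Dat
\cite{Dat1} for the theorem itself; see \cite{Dat2,Mieda} for extensions to
coverings and products. Its shortest form that we know is due to
Gro\ss e-Kl\"onne \cite{GK}, in the $p$-adic setting: once the dimensions
are known, it suffices to show that $N^d$ has the largest possible rank.
In this form almost all the work lies in the dimensions. To find them, one
computes $H^*(\Omega)$ in terms of generalized Steinberg representations,
computes Ext groups of smooth representations, and uses the
Garland--Casselman theory \cite{Ga,Ca} to discard all unitary
representations but two.

\subsection*{What is new}
We keep the reduction to $N^d$ (Section~\ref{deduction}), for which we
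claim no novelty. The new contribution is a direct proof of the dimension
bound that it needs (Proposition~\ref{bound}, proved in
Sections~\ref{sheaf} and~\ref{core}).

The idea is to replace $X_\Gamma$ by its tautological $\mathbb G_m$-bundle.
The cohomology of this bundle is bounded by that of explicit cochain
complexes on the quotient of the building. After regrouping its terms, each
relevant complex computes the cohomology of a sheaf on a convex polyhedron
modulo $\Z$. The generator of $\Z$ acts by a product of symmetric matrices
with eigenvalues $q$ and $-1$, and the fixed vectors of such a product can
be read off at once.

The resulting proof uses no Hodge--Riemann relations, no computation of
$H^*(\Omega)$, no representation theory and no vanishing theorem for
$\Gamma$. The Betti numbers of Schneider--Stuhler and the Garland--Casselman
vanishing theorem come out as by-products. Beyond textbook facts, we use
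only the construction of $X_\Gamma$ and general theorems of \'etale
cohomology, listed as (F1)--(F4) below.

\section{Setup}

\subsection*{The building}
Let $V=K^n$ be the space of linear forms on $\mathbb P^d$. Define the degree
of a lattice in $V$ by $\deg\cO^n=0$ and
$\deg\Lambda-\deg\Lambda'=\operatorname{length}(\Lambda/\Lambda')$ for
$\Lambda'\subset\Lambda$. A simplex of the Bruhat--Tits building $\cB$ is
an increasing chain of lattices
\[
 \sigma=(\Lambda_i)_{i\in I},\qquad
 \emptyset\ne I=I+n\subset\Z,\qquad
 \deg\Lambda_i=i,\qquad \Lambda_{i+n}=\pi^{-1}\Lambda_i .
\]
We call $I$ its \emph{type}. The vertices of $\sigma$ are indexed by
$I\cap[1,n]$, and this orients $\sigma$. Sums and products over $i$ always
run over $I\cap[1,n]$. Let $i^-$ be the predecessor of $i$ in $I$, and put
$\bV_i=\Lambda_i/\Lambda_{i^-}$, an $\Fq$-vector space of dimension $i-i^-$.

\emph{Chambers} are the simplices of type $\Z$. The chambers containing
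$\sigma$ correspond to the choices of a complete flag in each $\bV_i$. There
are $\prod_i[i-i^-]!$ of them, where $[m]!=\prod_{j=1}^m\frac{q^j-1}{q-1}$.
For $k\in\Z/n$, a \emph{$k$-panel} is a simplex of type
$\Z\setminus(k+n\Z)$. It lies in $q+1$ chambers.

Let $\cN$ be the space of ultrametric norms on $V$, with the topology of
pointwise convergence. There is an $\SL_n(K)$-equivariant homeomorphism
$\cN\cong\cB\times\R$, with trivial action on $\R$, under which a norm lies
over the open simplex formed by its balls \cite{GI}.

\subsection*{Shrinking $\Gamma$}
If $\Gamma'\subset\Gamma$ has finite index, then $H^w(X_\Gamma)$ is a direct
summand of the Galois module $H^w(X_{\Gamma'})$. So we may replace $\Gamma$
by $\Gamma'$.

The group $\Gamma$ acts freely and cocompactly on $\cB$, so it is finitely
generated. Hence $\det\colon\Gamma\to K^\times/K^{\times n}$ has finite
image. The preimage of its kernel in $\SL_n(K)$ is a finitely generated
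linear group, so it is residually finite by Malcev's theorem. Its
nontrivial elements that move some vertex by distance at most $2$ form
finitely many conjugacy classes. Choose a normal subgroup of finite index
that avoids them.

We may therefore assume that \emph{$\Gamma\subset\SL_n(K)$ acts freely on
$\cB$, preserving types, and $\Delta=\Gamma\backslash\cB$ is a finite
simplicial complex}. Put $X=X_\Gamma$.

\subsection*{Functions on chambers}
Let $M$ be the space of $\Ql$-valued functions on the chambers of $\Delta$.
For $k\in\Z/n$ let $(T_kf)(\kappa)$ be the sum of $f$ over the $q$ chambers
other than $\kappa$ that contain the $k$-panel of $\kappa$. The matrix $T_k$
is symmetric, with eigenvalues $q$ and $-1$. Put
\[
 \cH=\{f\in M: T_kf=-f\text{ for all }k\},\qquad \mu=\dim\cH .
\]
A function lies in $\cH$ exactly when its sum around every panel is zero.
So $\cH$ is the kernel of the simplicial boundary map
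$\partial\colon M=C_d(\Delta)\to C_{d-1}(\Delta)$.

\begin{lemma}\label{positive}
Let $\Theta$ be a product of operators $T_k$ in which every $k\in\Z/n$
occurs. If $\Theta f=\pm f$, then $f\in\cH$.
\end{lemma}

\begin{proof}
All the matrices are rational, so we may replace $\Ql$ by $\R$. Then
$\|T_kg\|\ge\|g\|$ for all $g$, with equality only if $T_kg=-g$. Apply the
factors of $\Theta$ to $f$ one at a time. Since $\|\Theta f\|=\|f\|$,
equality holds at each stage. So each factor acts on $f$ by $-1$.
\end{proof}

\subsection*{Quoted results}
\begin{enumerate}
\item[(F1)] \emph{Uniformization} \cite{Mu,Ku}. The canonical bundle of $X$
is ample. The variety $X$ has a projective strictly semistable model with
dual complex $\Delta$, whose closed strata $D_\sigma$ ($\sigma\in\Delta$) are
geometrically connected. Put $D^{(t)}=\coprod_{\dim\sigma=t}D_\sigma$.

\item[(F2)] \emph{The weight spectral sequence} \cite{RZ,Sa}. There is a
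spectral sequence
\[
 E_1^{-r,w+r}=\bigoplus_{k\ge\max(0,-r)}H^{w-r-2k}(D^{(r+2k)})(-r-k)
 \ \Longrightarrow\ H^w(X)
\]
with $E_2^{-r,w+r}=\Gr_{w+r}H^w(X)$. Its differential $d_1$ consists of
alternating sums of restriction and Gysin maps. Up to sign and twist, $N^r$
is induced by the identity map $E_1^{-r,w+r}\to E_1^{r,w-r}$.

\item[(F3)] \emph{Hard Lefschetz} \cite[4.1.1]{De}. For an ample class $h$
and $i\le d$, the map $h^{d-i}\colon H^i(X)\to H^{2d-i}(X)(d-i)$ is an
isomorphism.

\item[(F4)] \emph{Analytic \'etale cohomology.} Let $C\supset\overline K$ be
a complete algebraically closed extension of $K$, and take coefficients in
$\Z/\ell^\nu$.
\begin{enumerate}
\item[(a)] A variety over $C$ and its Berkovich analytification have the
same cohomology \cite[\S7.5]{Be1}.
\item[(b)] The cohomology of an affinoid domain in $\mathbb A_C^{n,\an}$ is
the direct limit of the cohomology of its open neighbourhoods
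\cite[\S4.3]{Be1}.
\item[(c)] For the formal completion of a smooth affine $\cO_C$-scheme,
pullback from the special fibre to the generic fibre is an isomorphism of
cohomology rings \cite[\S\S4--5]{Be2}. It respects Kummer classes of units.
\end{enumerate}
\end{enumerate}

\section{Reduction to a dimension bound}\label{deduction}

Let $\widetilde\Omega\subset\mathbb A^{n,\an}$ be the cone over $\Omega$,
that is, the locus where no nonzero $v\in V$ vanishes. It is the complement
of the zero section in the $\SL_n(K)$-equivariant line bundle
$\cO(-1)|_\Omega$, whose $n$-th power is the canonical bundle. By descent and
GAGA we get a line bundle $L$ on $X$ with $L^{\otimes n}\cong\omega_X$. So $L$
is ample. Let $Y$ be the complement of its zero section. Then
$Y^\an=\Gamma\backslash\widetilde\Omega$.

\begin{proposition}\label{bound}
The Galois group acts trivially on $H^i(Y)$ for $i<d$, and
$\dim H^d(Y)\le(d+1)\mu$.
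\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, given Proposition~\ref{bound}]
Let $h=c_1(L)$, and for $i\le d$ let $\Prim^i\subset H^i(X)$ be the primitive
part. By (F3) and the Gysin sequence of $Y\to X$, we have Galois-equivariant
maps
\[
 \Prim^i\ \cong\ H^i(X)/hH^{i-2}(X)(-1)\ \hookrightarrow\ H^i(Y).
\]
By (F3) and Poincar\'e duality there is also a perfect pairing
$\Prim^i\otimes\Prim^i\to\Ql(-i)$. For $0<i<d$ the action on $\Prim^i$ is
trivial and the action on $\Ql(-i)$ is not, so $\Prim^i=0$. Thus $H^*(X)$ is
the direct sum of $\Prim^d$ and the lines $\Ql(-j)\subset H^{2j}(X)$ given by
the powers of $h$. These lines satisfy the theorem. It remains to treat
$\Prim^d$, which has dimension at most $(d+1)\mu$.

Take $r=w=d$ in (F2). The strata in $D^{(d)}$ are points and those in
$D^{(d-1)}$ are connected curves. So $E_1^{-d,2d}=E_1^{d,0}=M$. The
differential leaving $E_1^{-d,2d}$ is $\partial$, the differential entering
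$E_1^{d,0}$ is its transpose $\partial^{\mathsf T}$, and
$E_1^{-d-1,2d}=E_1^{d+1,0}=0$. Hence
$N^d\colon\Gr_{2d}H^d(X)\to\Gr_0H^d(X)$ is, up to sign, the natural map
\[
 \cH=\ker\partial\longrightarrow M/\im\partial^{\mathsf T}.
\]
This map is bijective. Indeed, it is defined over $\Q$, where $\ker\partial$
and $\im\partial^{\mathsf T}$ are orthogonal complements for a positive
definite form.

Since $H^d(X)/\Prim^d$ is pure of weight $d$, the composite
\[
 \Gr_{2d}\Prim^d\xrightarrow{N}\Gr_{2d-2}\Prim^d\xrightarrow{N}\cdots
 \xrightarrow{N}\Gr_0\Prim^d
\]
has rank $\mu$. So each of these $d+1$ spaces has dimension at least $\mu$.
As $\dim\Prim^d\le(d+1)\mu$, each has dimension exactly $\mu$, every arrow is
bijective, and $\Prim^d$ has no other weights. This proves the theorem.
\end{proof}

\section{A sheaf on the building}\label{sheaf}

A \emph{cellular sheaf} $G$ on a complex of simplices consists of spaces
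$G(\sigma)$ and compatible \emph{restriction maps} $G(\sigma)\to G(\sigma')$
for $\sigma\subset\sigma'$. It is the same thing as a sheaf that is constant
on each open simplex, with stalks $G(\sigma)$. On a finite complex its
cohomology is computed by the cochains $\bigoplus_{\dim\sigma=t}G(\sigma)$.

In this section we relate $H^*(Y)$ to a cellular sheaf of Orlik--Solomon
algebras \cite{OS}. Such sheaves on $\cB$ were introduced, for de Rham
cohomology, by de~Shalit \cite{dS1}.

Fix $C$ as in (F4) with $|C^\times|=\R_{>0}$, and trivialize $\Z_\ell(1)$.
Let $\bV$ be an $\Fq$-vector space of dimension $m$. Over the residue field
of $C$, take the affine space whose linear forms are spanned by $\bV$, and
let $U(\bV)$ be the open set where no nonzero $v\in\bV$ vanishes. Let
$A(\bV)=H^*(U(\bV))$, with coefficients in $\Z/\ell^\nu$ or $\Ql$. Each
nonzero $v\in\bV$ has a Kummer class $e_v\in A^1(\bV)$, which depends only on
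the line $\Fq v$. For a complete flag $\Phi$ in $\bV$, the
\emph{$\Phi$-level} of $v$ is the index $j$ with
$v\in\Phi_j\setminus\Phi_{j-1}$.

\begin{lemma}\label{basis}
Fix a complete flag $\Psi$. The monomials $e_{v_1}\cdots e_{v_a}$, taken over
sequences of lines with strictly decreasing $\Psi$-levels, form a basis of
$A^a(\bV)$. In particular
\begin{equation}\label{dimA}
 \operatorname{rank}A^a(\bV)=q^{a(a-1)/2}\,\frac{[m]!}{[a]!\,[m-a]!}.
\end{equation}
\end{lemma}

\begin{proof}
Put $U'=U(\Psi_{m-1})$. Then $U(\bV)$ is the complement in
$U'\times\mathbb A^1$ of the $q^{m-1}$ disjoint sections $\{v=0\}$, one for
each line of level $m$. For $z\in H^*(U')$, the class $e_vz$ has residue
$\pm z$ along $\{v=0\}$ and residue $0$ along the other sections. So the
Gysin sequence splits and gives
$A(\bV)=H^*(U')\oplus\bigoplus_ve_vH^*(U')$. The basis follows by induction.
The Poincar\'e polynomial is $\prod_{j=0}^{m-1}(1+q^jt)$, and \eqref{dimA} is
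the $q$-binomial theorem.
\end{proof}

For a simplex $\sigma$ of $\cB$, define the graded algebra
\[
 A(\sigma)=H^*\Bigl(\prod_iU(\bV_i)\Bigr)=\bigotimes_iA(\bV_i).
\]
Given $v\in V\setminus0$, multiply it by the power of $\pi$ that puts it in
some $\Lambda_i\setminus\Lambda_{i^-}$ with $1\le i\le n$. Let
$\bar v\in\bV_i$ be the image, and put $e_v=e_{\bar v}\in A(\sigma)$. These
classes generate $A(\sigma)$.

\begin{lemma}\label{leray}
For $\sigma\subset\sigma'$ there is an algebra map $A(\sigma)\to A(\sigma')$
with $e_v\mapsto e_v$ for all $v$. The resulting cellular sheaf
$A=\bigoplus_sA^s$ descends to $\Delta$, and there is a spectral sequence
\[
 E_2^{t,s}=H^t(\Delta,A^s)\ \Longrightarrow\ H^{s+t}(Y).
\]
The image of the edge map $H^t(\Delta,A^0)\to H^t(Y)$ is fixed by the Galois
group.
\end{lemma}

\begin{proof}
First use coefficients $R=\Z/\ell^\nu$. Define
$\tau\colon\widetilde\Omega_C\to\cN$ by $\tau(z)(v)=|v(z)|$. This map is
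continuous. It is proper, since the preimage of a compact set is closed and
bounded in $\mathbb A_C^{n,\an}$.

We compute the fibre over a norm $\xi$ whose balls form the simplex
$\sigma$. Let $r_i$ be the value of $\xi$ on
$\Lambda_i\setminus\Lambda_{i^-}$. Lift a basis of $\bV_i$ to $\Lambda_i$,
and let $V_i$ be the $K$-span of the lifts, so that $V=\bigoplus_iV_i$. On
$V_i\setminus0$ the norm $\xi$ takes values in $r_i|K^\times|$, and these
cosets are distinct. Hence $\tau(z)=\xi$ if and only if the two agree on each
$V_i$. Divide the basis of each $V_i$ by an element of $C$ of absolute value
$r_i$, and use the results as coordinates. Then $\tau^{-1}(\xi)$ is the set of
points of the closed unit polydisc whose reduction lies in $\prod_iU(\bV_i)$.

By properness and (F4)(b),(c), the stalk of $R^*\tau_*R$ at $\xi$ is therefore
$A(\sigma)$. The Kummer class of the global unit $v\in V\setminus0$ has germ
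$e_v$. Indeed, if $v_i$ is the component of $v$ of largest norm, then
$|v/v_i-1|<1$ on the fibre, so $v/v_i$ is an $\ell^\nu$-th power there. And
$v_i$ is a constant times a unit with reduction $\bar v$.

So $R^*\tau_*R$ is generated by the global Kummer classes, and the relations
among their germs at $\xi$ depend only on $\sigma$. Hence it is the pullback
to $\cB\times\R$ of a cellular sheaf on $\cB$, with the stated stalks and
restriction maps.

Everything is $\Gamma$-equivariant. Take the Leray spectral sequence of
$Y_C^\an\to\Delta\times\R$ and apply (F4)(a). This map factors through the
$K$-analytic space $Y^\an$. So classes pulled back from $\Delta$ are defined
over $K$, and are fixed by the Galois group. Finally, all terms of the
spectral sequence are finite. We may therefore pass to the inverse limit over
$\nu$ and tensor with $\Ql$.
\end{proof}

From now on the coefficients are $\Ql$. The next lemma is the usual duality
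between monomials and flags; compare \cite{Sz}.

\begin{lemma}\label{inject}
An element of $A(\sigma)$ that restricts to zero on every chamber containing
$\sigma$ is zero.
\end{lemma}

\begin{proof}
Restriction to a chamber is a tensor product, over the spaces $\bV=\bV_i$, of
maps
\[
 \rho_\Phi\colon A(\bV)\to
 {\textstyle\bigwedge}(\varepsilon_1,\dots,\varepsilon_m),\qquad
 e_v\mapsto\varepsilon_{\Phi\text{-level of }v},
\]
where $\Phi$ is a complete flag in $\bV$. It suffices to show that the
$\rho_\Phi$ are jointly injective.

Take a basis monomial $e_{v_1}\cdots e_{v_a}$ from Lemma~\ref{basis}. Choose
$\Phi$ with $\Phi_j=\langle v_1,\dots,v_j\rangle$ for $j\le a$, and consider
the coefficient of $\varepsilon_1\cdots\varepsilon_a$ in $\rho_\Phi$. It is
$1$ on our monomial. Suppose it is nonzero on a basis monomial
$e_{w_1}\cdots e_{w_a}$. After reordering, $w_j\in\Phi_j$ for each $j$. A
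vector of $\Phi_j$ that is not a multiple of $v_j$ has the same $\Psi$-level
as one of $v_1,\dots,v_{j-1}$. The $w_j$ have distinct $\Psi$-levels, so by
induction each $w_j$ is a multiple of $v_j$. Thus these coefficients form the
dual basis.
\end{proof}

\section{The dimension bound}\label{core}

\begin{proposition}\label{vanish}
Let $1\le s\le d$. Then $H^t(\Delta,A^s)=0$ for $t<d-s$, and
$\dim H^{d-s}(\Delta,A^s)\le\mu$.
\end{proposition}

This implies Proposition~\ref{bound}, by Lemma~\ref{leray}. In total degree
$i<d$ only $s=0$ contributes, so the edge map is onto $H^i(Y)$. In total
degree $d$, each $s=1,\dots,d$ contributes at most $\mu$. So does $s=0$,
because $A^0$ is constant and $\dim H^d(\Delta,\Ql)=\mu$.

\begin{proof}[Proof of Proposition~\ref{vanish}]
Put $s'=n-s\ge1$.

\medskip\noindent
\textbf{Step 1: regroup the cochains by multidegree.}
We have
\[
 A^s(\sigma)=\bigoplus_{(a_i)}\ \bigotimes_iA^{a_i}(\bV_i),\qquad
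 0\le a_i\le i-i^-,\quad \sum_ia_i=s .
\]
We record a type together with a multidegree $(a_i)$ as a chain in $\Z^2$.

Let $P$ be the following simplicial complex. Its vertices are the orbits in
$\Z^2$ of translation by $\Z\cdot(s,s')$. Its simplices are the nonempty
unions $c$ of orbits that are totally ordered for the product order. The
\emph{degree} of a point $(a,b)$ is $a+b$, and the \emph{type} of $c$ is the
set $I$ of degrees of its points. The $i$-th \emph{step} $(a_i,b_i)$ of $c$ is
its point of degree $i$ minus its point of degree $i^-$. Put
\[
 G(c)=\bigoplus_{\sigma\in\Delta\text{ of type }I}\ \bigotimes_iA^{a_i}(\bV_i).
\]

Passing to a face of $c$ adds up consecutive steps. Correspondingly, a
restriction map of $A$ sends each factor $A(\bV_i)$, preserving degrees, into
the tensor product of the factors into which $\bV_i$ is subdivided. So the
components of the restriction maps of $A^s$ make $G$ a cellular sheaf on $P$,
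and every nonzero component occurs in $G$.

The translation $\theta$ by $(-1,1)$ acts freely on $P$ and preserves types
and steps. Its orbits of simplices correspond exactly to the pairs
$(I,(a_i))$. Hence $G$ descends to the finite cell complex $Z=P/\theta^\Z$,
where it has the same cochain complex as $A^s$ has on $\Delta$. Thus
\begin{equation}\label{regroup}
 H^t(\Delta,A^s)=H^t(Z,G).
\end{equation}

\medskip\noindent
\textbf{Step 2: $P$ is a convex polyhedron.}
View a point of the open simplex $c$ as a walk along $c$, with the barycentric
coordinates as the waiting times at the points of $c$. Let $x_a$ be the time
at which the first coordinate becomes $\ge a$, and let $y_b$ be the time at
which the second becomes $\ge b$. Then
\[
 x_a\le x_{a+1},\quad x_{a+s}=x_a+1,\qquad
 y_b\le y_{b+1},\quad y_{b+s'}=y_b+1\qquad(a,b\in\Z).
\]
Conversely, any two such sequences determine a walk. This identifies $P$ with
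the convex polyhedron of all such pairs $(x,y)$, modulo a common shift of
time. The map $\theta$ shifts the indices of $x$ and $y$ by one, in opposite
directions.

A step $(a_i,b_i)$ occurs when exactly $a_i$ of the $x$'s and $b_i$ of the
$y$'s coincide. An open face $F$ of the polyhedron is given by prescribing
which of the inequalities above are equalities. So $F$ is a union of open
simplices, and it determines the multiset of nonzero $a_i$ and the multiset of
nonzero $b_i$. If there are $u$ distinct $x$'s and $u'$ distinct $y$'s per
period, then
\begin{equation}\label{dimF}
 \dim F=u+u'-1 .
\end{equation}
The interior $P^\circ$, which we count as a face, consists of the simplices
whose steps are all $\alpha=(1,0)$, $\beta=(0,1)$ or $(1,1)$.

\medskip\noindent
\textbf{Step 3: $G$ is constant on the interior.}
A maximal simplex $c$ has only steps $\alpha$ and $\beta$. Each $A(\bV_k)$ then
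has the basis $1,\varepsilon_k$, where $\varepsilon_k$ is the class of the line
$\bV_k$. So $G(c)=M$.

Now consider a step $(1,1)$ from degree $k-1$ to degree $k+1$. The space
$A^1(\Lambda_{k+1}/\Lambda_{k-1})$ has a basis $e_\lambda$ indexed by the
$q+1$ lines $\lambda$, that is, by the choices of $\Lambda_k$. The class
$e_\lambda$ restricts to $\varepsilon_k$ for the choice $\lambda$, and to
$\varepsilon_{k+1}$ for the $q$ other choices. So $G(c)$ has a basis indexed by
the chambers for every interior simplex $c$, and again $G(c)=M$. Subdividing
the step $(1,1)$ as $\alpha\beta$ induces $\pm1$ on $M$, and subdividing it as
$\beta\alpha$ induces $\pm T_k$. The signs come from reordering tensor factors
and do not depend on the chamber.

These maps are invertible. So $G$ is locally constant on the convex set
$P^\circ$, and hence constant there. Call the change of steps $k,k+1$ of a
maximal simplex from $\alpha\beta$ to $\beta\alpha$ the \emph{flip at $k$}. It
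moves the points of degree $\equiv k \pmod n$ by $(-1,1)$, and parallel
transport across it is $\pm T_k$.

Let $c_0$ be a maximal simplex whose steps $1,\dots,n$ are
$\alpha^s\beta^{s'}$. The flips at $s,s-1,\dots,1$ turn this word into
$\beta\alpha^s\beta^{s'-1}$. The flips at $s+1,\dots,n$ can then be made in
turn; the last one uses the $\beta$ in position $n+1\equiv1$. Every point has
now moved exactly once, so we have reached $\theta c_0$. Hence the local system
$G$ on $P^\circ/\theta^\Z$ has fibre $G(c_0)=M$ and monodromy $\pm\Theta$,
where
\[
 \Theta=T_n\cdots T_{s+1}\,T_1\cdots T_s .
\]
Every $T_k$ occurs in this product.

\medskip\noindent
\textbf{Step 4: $G$ is constant on each open face.}
Let $\iota\colon P^\circ\to P$ be the inclusion. Since $P$ is convex,
$\iota_*\iota^*G$ is the constant sheaf with fibre $G(c_0)=M$. By
Lemma~\ref{inject}, the $\theta$-equivariant map $G\to\iota_*\iota^*G$ is
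injective. So we may regard the $G(c)$ as subspaces of $M$, and the restriction
maps as inclusions.

There are $\dim M/\prod_i[a_i+b_i]!$ simplices in $\Delta$ of the same type as
$c$. By \eqref{dimA},
\[
 \dim G(c)=\dim M\cdot\prod_i\frac{q^{a_i(a_i-1)/2}}{[a_i]!}\cdot
 \prod_i\frac1{[b_i]!}.
\]
By Step 2, this number depends only on the open face $F$ containing $c$. So all
inclusions within $F$ are equalities. As $F$ is connected, $G|_F$ is constant,
with value a subspace $M_F\subset M$.

We claim that
\begin{equation}\label{noharm}
 M_F\cap\cH=0\qquad\text{if }u'<s'.
\end{equation}
In this case a simplex $c$ in $F$ has a step with $b_i\ge2$. Choose a maximal
simplex $c'\supset c$ with two consecutive steps $\beta$ inside that step,
meeting in degree $k$. The map $G(c)\to G(c')$ factors through the simplex in
which these two steps are merged into $(0,2)$. There the corresponding tensor
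factor is $A^0=\Ql$. So the image of $G(c)$ consists of functions that are
constant around each $k$-panel. These satisfy $T_kf=qf$, so the image meets
$\cH$ only in $0$. Transport from $c'$ to $c_0$ is a product of operators
$\pm T_j^{\pm1}$, which preserves $\cH$. This proves \eqref{noharm}.

\medskip\noindent
\textbf{Step 5: add up the faces.}
The compact space $Z$ is stratified by the images $Z_F$ of the open faces, one
for each $\theta$-orbit of faces. Hence
\[
 \dim H^t(Z,G)\le\sum_{F\bmod\theta}\dim H^t_c(Z_F,G).
\]
There are finitely many faces, so the stabilizer of $F$ is generated by some
$\theta^r$ with $r\ge1$. Thus $Z_F$ is a manifold with contractible universal
cover $F$ and fundamental group $\Z$. Poincar\'e duality gives
\[
 H^t_c(Z_F,G)\cong H_{\dim F-t}(\Z,M_F),
\]
where a generator of $\Z$ acts by $\pm\Theta^r$; the sign includes the
orientation character. This group is the kernel of $\pm\Theta^r-1$ on $M_F$ if
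$t=\dim F-1$, the cokernel if $t=\dim F$, and zero otherwise. The kernel and
cokernel have the same dimension, and by Lemma~\ref{positive} the kernel lies
in $M_F\cap\cH$.

By \eqref{noharm}, only faces with $u'=s'$ contribute. By \eqref{dimF}, such a
face contributes only in degrees
\[
 t\ \ge\ u+s'-2\ =\ (d-s)+(u-1).
\]
So nothing contributes in degrees below $d-s$, and in degree $d-s$ we need
$u=1$. A face with $u=1$ and $u'=s'$ is determined by the one residue class
$a\bmod s$ for which $x_a<x_{a+1}$. These faces form a single $\theta$-orbit,
which contributes at most $\dim\cH=\mu$. Together with \eqref{regroup}, this
proves the proposition.
\end{proof}

This completes the proof of Proposition~\ref{bound}, and of
Theorem~\ref{main}.

\begin{remark}
For $d=1$ the space $Z$ is a circle, and $\Theta=T_2T_1$ is the two-step
non-backtracking operator of the bipartite graph $\Delta$. In that case
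Lemma~\ref{positive} is the familiar fact that its fixed vectors are cycles;
compare \cite{Ha}. For $d=2$ the space $Z$ is a M\"obius band made of three
triangles. In general, Lemma~\ref{positive} plays the role that unitarity plays
in Casselman's argument \cite{Ca}.
\end{remark}

\begin{remark}
For $\Gamma$ as in Section 2, the proof shows that $H^*(X)$ is the sum of the
lines spanned by $1,h,\dots,h^d$ and of $\mu$ Jordan blocks for $N$ of size
$d+1$ in degree $d$. This recovers the Betti numbers found in \cite{SS}. By
(F2) we have $H^i(\Gamma,\Ql)=H^i(\Delta,\Ql)=\Gr_0H^i(X)$. So we also recover
the Garland--Casselman theorem that $H^i(\Gamma,\Q)=0$ for $0<i<d$.
\end{remark}

\end{document}
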